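\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\title{Circular flow number of recursive families of snarks is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\let\epsilon=\varepsilon
\let\phi=\varphi
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\val}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
The \emph{circular flow number} of a bridgeless graph is the least real $r$ for which the edges can be oriented and given values in $[1,r-1]$ that obey Kirchhoff's law. It is known exactly for several infinite families of snarks built by repeating a block. For example, it is $4+1/(k+1)$ for the Goldberg snark on $2k+1$ blocks. We prove that no algorithm can verify such formulas in general. Given a family of this kind and an integer $\alpha$, it is undecidable whether the $n$-th snark has circular flow number $4+1/(\alpha(n+1))$ for every $n$, even if all the snarks are cyclically $6$-edge-connected. We also show that cyclically $6$-edge-connected snarks attain every rational value in some interval $(4,4+\epsilon_0]$.
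\end{abstract}

\section{Introduction}

An orientation of a graph $G$ together with a function $E(G)\to[1,r-1]$ is a \emph{circular nowhere-zero $r$-flow} if Kirchhoff's law holds at every vertex. If $G$ is bridgeless, then there is a least $r$ for which such a flow exists, and it is rational \cite{gtz}. This is the \emph{circular flow number} $\phi(G)$. Our graphs may have parallel edges but no loops.

A bridgeless cubic graph has $\phi(G)>4$ precisely when it has no $3$-edge-colouring, and then it is called a \emph{snark}. Tutte \cite{tutte} conjectured that $\phi(G)\le 5$ for all bridgeless graphs. Kochol \cite{kochol5} reduced this conjecture to snarks that are \emph{cyclically $6$-edge-connected}, that is, in which no edge-cut with fewer than six edges has a circuit on both sides. Jaeger and Swart \cite{js} conjectured that no snark has higher cyclic connectivity. Every rational number in $[2,5]$ is the circular flow number of some graph \cite{panzhu}, and those in $(4,5]$ are attained by cyclically $4$-edge-connected snarks \cite{ls2}.

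The classical infinite families of snarks have been settled one at a time. The Isaacs snark $I_{2k+1}$ has circular flow number $4+1/k$ \cite{steffen,ls1}, and the generalised Blanu\v sa snarks have $9/2$ \cite{blanusa}. For the Goldberg snark on $2k+1$ blocks, Goedgebeur, Mattiolo, and Mazzuoccolo \cite{gmm} proved the upper bound $4+1/(k+1)$ and, after computing the three smallest cases, conjectured equality. Luko\v tka \cite{goldberg} confirmed this by a discharging argument designed for the Goldberg block. It is natural to ask for a method that handles all such families at once.

A \emph{block} $B$ is a cubic graph with $k$ ordered input semiedges and $k$ ordered output semiedges. We allow an edge that just runs from an input to an output. A \emph{recursive family} is given by a block $B$ and two \emph{caps} $A$ and $A'$, which are cubic graphs with $k$ ordered semiedges each. Its member $G_n$, for $n\ge0$, is obtained by joining $A$, $n$ copies of $B$, and $A'$ in a row. Isaacs, Goldberg, and generalised Blanu\v sa snarks all form recursive families. At any fixed precision such families are easy.

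\begin{proposition}\label{approx}
For a recursive family and a rational $r\ge 2$, the set $\{n:\phi(G_n)\le r\}$ is eventually periodic and can be computed.
\end{proposition}
\begin{proof}
Let $r=p/q$. A graph has $\phi\le r$ if and only if it has a $\Z_p$-flow with values in $\{q,\dots,p-q\}$ \cite{gtz}. The flows on $B$ define a binary relation on the finite set $\Z_p^k$, and the powers of this relation are eventually periodic.
\end{proof}

Our main result shows that for exact formulas no general method exists.

\begin{theorem}\label{main}
There are a positive integer $z$ and an algorithm with the following property. Given a two-counter machine $\mathcal M$, the algorithm constructs a recursive family $(G_n)$ of cyclically $6$-edge-connected snarks and a positive integer $\alpha$ such that
\begin{itemize}
\item if $\mathcal M$ does not halt, then $\phi(G_n)=4+\dfrac{1}{\alpha(n+1)}$ for every $n$;
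\item if $\mathcal M$ halts, then $\phi(G_n)=4+\dfrac{1}{\alpha(n+1)+z}$ for every sufficiently large $n$.
\end{itemize}
Consequently, it is undecidable whether a given recursive family of cyclically $6$-edge-connected snarks satisfies $\phi(G_n)=4+1/(\alpha(n+1))$ for all $n$.
\end{theorem}

Thus no computable number of initial cases is enough to confirm a formula of Goldberg type. Moreover, two-counter machines simulate Turing machines \cite{minsky}, so every statement that asserts the absence of a finite, checkable counterexample is equivalent to such a formula for an explicit family of snarks. Tutte's conjecture is one such statement, although we make no progress on whether it is true.

The tools of the proof also extend the theorem of \cite{ls2}, on a shorter interval, to the highest cyclic connectivity at which snarks are known.

\begin{theorem}\label{spectrum}
There is $\epsilon_0>0$ such that every rational number in $(4,4+\epsilon_0]$ is the circular flow number of a cyclically $6$-edge-connected snark.
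\end{theorem}

The constants $z$ and $\epsilon_0$ come from one fixed graph, and we do not evaluate them.

The calculus of two-poles that we use is that of Pan and Zhu \cite{panzhu} and of Esperet, Mazzuoccolo, and Tarsi \cite{emt}. Raising connectivity by substituting Isaacs snarks for edges is Kochol's superposition \cite{kochol6}. Lemma~\ref{multipole} below is a real-valued analogue of the colour-complete multipoles in \cite{fv}. The idea that an exact linear bound on a min--max quantity can encode a counter machine comes from the theory of min-plus automata \cite{krob,abk}. Our task is to realise counters by flows alone.

\section{Two-poles and expansions}

We work modulo $r$. An \emph{$r$-flow} is a flow with values in $\R/r\Z$ all of which lie in $[1,r-1]$. This set is closed under negation, so the orientation is irrelevant. A graph has an $r$-flow if and only if $\phi(G)\le r$ \cite{steffen,emt}. We write $\partial(X)$ for the number of edges with exactly one end in $X$. A forest with $a$ vertices and $c$ components in a cubic graph has $\partial=a+2c$. Hence, in a cyclically $6$-edge-connected cubic graph, every nonempty cut with at most five edges has a side that is a path on at most three vertices.

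A \emph{two-pole} $N$ is a connected graph with two \emph{terminals} $s$ and $t$. Its other vertices are \emph{inner}. For an $r$-flow on $N$ we require Kirchhoff's law only at the inner vertices, and we call the net outflow at $s$ the \emph{flux}. Let $T(N)\subseteq\R/r\Z$ be the set of possible fluxes. Then $T(N)=-T(N)$. Joining two-poles in series intersects these sets, and joining them in parallel adds them.

A \emph{network} is a graph whose edges, called \emph{links}, are labelled by two-poles. It represents the graph obtained by substituting each two-pole for its link. This graph has an $r$-flow if and only if the network has an $\R/r\Z$-flow in which every link $N$ has its value in $T(N)$.

A two-pole is \emph{robust} if
\begin{itemize}
\item every cut that separates its terminals has at least three edges, and
\item every nonempty set $X$ of inner vertices with $\partial(X)\le5$ induces a path of at most three vertices, each of degree $3$.
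\end{itemize}

\begin{lemma}\label{robust}
If all links of a $2$-edge-connected network are robust, then in the graph it represents every nonempty cut with at most five edges has a side that is a path of at most three vertices of degree $3$. If $N$ is a two-pole such that $N+st$ is $2$-edge-connected, then substituting robust two-poles for all edges of $N$ gives a robust two-pole.
\end{lemma}
\begin{proof}
A cut that separates two vertices of the network separates the ends of at least two links, so it has at least six edges. Any other cut has a side $X$ that consists of inner vertices of links. Each link that meets $X$ contributes at least three edges. If $\partial(X)\le 5$, then $X$ lies in one link and is a path as required. For the second statement, the same argument applies to a set of inner vertices, since its cut does not contain $st$. A cut between $s$ and $t$ separates the ends of some link, so it has at least three edges.
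\end{proof}

In particular, series and parallel compositions of robust two-poles are robust. From now on $r=4+\epsilon$ with $\epsilon>0$.

\begin{lemma}\label{zero}
There are a robust two-pole $Z$, a positive integer $z$, and $\epsilon_0>0$ such that $T(Z)=[-z\epsilon,z\epsilon]$ whenever $0<\epsilon\le\epsilon_0$.
\end{lemma}
\begin{proof}
The Isaacs snark $I_7$ is cyclically $6$-edge-connected, and deleting any two of its vertices leaves a $3$-edge-colourable graph \cite{ns2}. Let $Y$ be $I_7$ with two vertices at distance at least $3$ as terminals. Then $Y$ is robust. Delete an edge $st$ from the Petersen graph $P$ and substitute $Y$ for every remaining edge. By Lemma~\ref{robust} the resulting two-pole $Z$ is robust.

A nowhere-zero $\Z_4$-flow on $Y$ has nonzero flux, because $I_7$ is a snark. Since $P$ is a snark too, every nowhere-zero $\Z_4$-flow on $Z$ has flux $0$. Such a flow exists. Indeed, $P-st$ has a nowhere-zero $(\Z_2\times\Z_2)$-flow, and by permuting colours $Y$ has one with any prescribed nonzero flux. So the graph $Z$ has a nowhere-zero $(\Z_2\times\Z_2)$-flow, and therefore a nowhere-zero $\Z_4$-flow \cite{tutte}.

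Fix an orientation of $Z$. An $r$-flow with flux $\tau$, where $|\tau|\le r/2$, is a function $E(Z)\to[1,r-1]$ whose net outflow is $rk(v)$ at each inner vertex $v$, $rk(s)+\tau$ at $s$, and $rk(t)-\tau$ at $t$. Here $k$ is an integer vector with sum zero. For $\epsilon\le1$ only finitely many vectors $k$ can occur. Fix one of them, and let $\tau$ range over all reals. By Hoffman's circulation theorem \cite{hoffman}, the function exists if and only if, for each vertex set $S$, the prescribed outflow of $S$ is at most $r-1$ times the number of edges leaving $S$ minus the number of edges entering $S$. These are finitely many inequalities of the form
\[
\sigma\tau\le a+b\epsilon,\qquad \sigma\in\{-1,0,1\},\quad a,b\in\Z .
\]

If this system has no solution for $\epsilon=0$, then it has none for small $\epsilon$. Otherwise its solutions for $\epsilon=0$ form an interval with integer ends. Each integer in this interval is the flux of a function with values in $\{1,2,3\}$, that is, of a nowhere-zero $\Z_4$-flow. So the interval is a single point $4j$ with $j\in\Z$. For small $\epsilon$ the solutions therefore form an interval whose ends lie in $4j+\epsilon\Z$. This interval contains $jr$ in its interior, because multiplying the function for $\epsilon=0$ by $r/4$ gives values strictly between $1$ and $r-1$.

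Modulo $r$, then, each $k$ contributes either nothing or an interval around $0$ whose ends are nonzero multiples of $\epsilon$. At least one $k$ contributes, and $T(Z)=-T(Z)$. The lemma follows.
\end{proof}

We decrease $\epsilon_0$ so that $(4+\epsilon_0)\le5(1-z\epsilon_0)$, and we assume $\epsilon\le\epsilon_0$. Put
\[
\eta=z\epsilon,\qquad \omega=1+\frac1{4z},\qquad \val{j}{g}=\frac{jr}{4}+\eta g .
\]
We call $j\in\Z_4$ the \emph{type} and $g$ the \emph{deviation} of the value $\val jg$. Thus $T(Z)$ consists of the values $\val0g$ with $|g|\le1$. Note that $\omega\le5/4$ and $1-\eta=\val1{-\omega}$.

We need three more kinds of robust two-poles. The \emph{free} two-pole consists of three parallel edges, and it admits every flux. The two-pole $V$ is $Z$ in parallel with an edge, so
\begin{equation}\label{V}
T(V)=[1-\eta,\;r-1+\eta]=\big[\val1{-\omega},\val3{\omega}\big].
\end{equation}

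\begin{lemma}\label{rigid}
For each integer $k\ge0$ there is a robust two-pole $R_k$ such that, whenever $(k+4)\eta<1/2$, the set $T(R_k)$ consists of the values
\[
\val1g,\ -\omega\le g\le3\omega+k;\qquad
\val2g,\ |g|\le2\omega+k;\qquad
\val3g,\ -3\omega-k\le g\le\omega .
\]
\end{lemma}
\begin{proof}
Take $K_4$, detach one edge from one of its ends $t$, and let $s$ be the new end. Substitute $V$ for every edge and call the result $R$. Then $T(R)$ is the set of values of an edge in those flows on $K_4$ that take all their values in $T(V)$. Since $K_4$ is planar and self-dual, such flows are given by the differences of four points of $\R/r\Z$ at mutual distance at least $r/4-\omega\eta$. A difference that spans $j$ of the four gaps is $\val jg$ with $-j\omega\le g\le(4-j)\omega$, and every such value occurs. To obtain $R_k$, join $R$ in parallel with $k$ copies of $Z$, and join the result in series with $V$.
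\end{proof}

We next show how to make a graph cubic without changing its circular flow number. Replacing a vertex by any cubic graph preserves lower bounds on $\phi$. The point of the following lemma is that one fixed replacement preserves upper bounds as well.

\begin{lemma}\label{multipole}
For each $k\ge3$ there is a graph $M_k$ with $k$ vertices of degree $2$, called \emph{ports}, and all other vertices of degree $3$, that has the following properties.
\begin{itemize}
\item[(i)] Attach an outgoing semiedge to each port, and let $r\ge4$. Every assignment of values from $[1,r-1]$ to the semiedges that sums to zero in $\R/r\Z$ extends to an $r$-flow.
\item[(ii)] If $V(M_k)$ is split into two parts with at most five edges between them, then one part $W$, possibly empty, induces a forest in which no component has two ports. Moreover, the number of ports in $W$ is at most the number of edges between the parts.
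\end{itemize}
\end{lemma}
\begin{proof}
Let $h=4k$ and $N=h(h-2)$. Let $Q$ be the hexagonal grid on $\Z_6\times\Z_{5N}$ in which $(a,i)$ is adjacent to $(a+1,i)$, and also to $(a,i+1)$ when $a+i$ is even. We call the circuits $\Z_6\times\{i\}$ \emph{rings}. The graph $Q$ is cubic and vertex-transitive, and its girth is $6$. It is cyclically $6$-edge-connected, because the cyclic connectivity of a connected vertex-transitive cubic graph equals its girth \cite{ns1}.

In every fifth ring subdivide one edge by four vertices, and call them, in order, an \emph{exit}, the \emph{entry}, an \emph{exit}, and the \emph{spare}. These four vertices form a \emph{switch}. Denote the subdivided graph by $Q'$. Divide the $N$ switches into $h$ groups of size $h-2$, and add edges as follows.
\begin{itemize}
\item Arrange each group as the non-leaf nodes of a rooted binary tree with $h-1$ leaves whose root is not adjacent to a leaf. Join the entry of each switch other than the root to an exit of its parent, using each exit at most once.
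\item Each group now has $h-1$ unused exits. Use them to join every two groups by one edge.
\item Within each group, match the spares so that no switch is matched with its parent. This is possible by Dirac's theorem, as $h-2\ge10$ is even and each switch has at most three neighbours in its tree.
\item Declare the entries of $k$ roots to be the ports. Join the entries of the other $3k$ roots, in triples, to $k$ new vertices.
\end{itemize}
This is $M_k$. Two switches are joined by at most one added edge or new vertex. No switch is joined to itself in this way, and neither are two switches that contain ports.

(i) Replace each value $f\in[1,r-1]$ by $y=f/r-1/2$. Reversing an edge negates $y$. The condition on an edge becomes $|y|\le\rho$, where $\rho=1/2-1/r\in[1/4,1/2)$. The condition at a cubic vertex is that the net outflow lies in $1/2+\Z$.

The values on the semiedges have their sum in $k/2+\Z$, and this sum is less than $k/2$ in absolute value. Give the three edges at each new vertex a common value $\pm1/6$. We can choose the signs so that the values $y_1,\dots,y_h$ that leave the groups through the entries of their roots sum to zero. We can then write $y_i=\sum_{j\ne i}y_{ij}$, where $y_{ij}=-y_{ji}$ and each $y_{ij}$ is zero or has the sign of $y_i$. Send $y_{ij}$ from group $j$ to group $i$ along the edge between them, and then up the tree to the root, passing each switch from an exit to the entry. Every edge used in group $i$ carries, in this direction, a value between $0$ and $y_i$. Give all other edges the value $0$ for now.

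Every ring has even length. Colour it alternately black and white. If it contains a switch of group $i$, make the entry white when $y_i\ge0$ and black otherwise. Add $1/4$ to every ring edge in the direction from white to black. On an edge between an exit and an entry this opposes a value of size less than $1/2$, so every ring edge ends with $|y|\le1/4$. Every vertex now has net outflow $\pm1/2$.

(ii) The partition induces a cut of $Q$ with at most five edges, so one part $W$ contains at most three vertices of $Q$. Each component of $Q'[W]$ is a tree that meets at most one switch, and at least two edges of $Q'$ leave it. So there are at most two components, each with at most one port. By the remark following the construction, the added edges and new vertices join these components at most once, and they do not join them if both contain ports.
\end{proof}

For a network $H$, let $H^*$ be obtained from the graph it represents by replacing every vertex of degree $k>3$ with a copy of $M_k$, attaching the $k$ incident edges to distinct ports.

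\begin{lemma}\label{expand}
Let $H$ be a $2$-edge-connected network with robust links. Then $H^*$ is a cyclically $6$-edge-connected cubic graph. For every $r\ge4$, it has an $r$-flow if and only if the graph represented by $H$ has one.
\end{lemma}
\begin{proof}
The represented graph has minimum degree at least $3$, so $H^*$ is cubic. The statement about flows follows from contraction and Lemma~\ref{multipole}(i).

Split $V(H^*)$ into parts $X$ and $X'$ with at most five edges between them. In each copy of $M_k$, move the set $W$ of Lemma~\ref{multipole}(ii) to the other part. This does not enlarge the cut, and afterwards no copy is split. By Lemma~\ref{robust}, one of the new parts, say the one that comes from $X$, is empty or is a path of original vertices of degree $3$. Hence $X$ consists of this path and some of the sets $W$. A circuit in $X$ can neither stay inside a set $W$ nor cross it from one port to another. So $X$ contains no circuit.
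\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
Let $\epsilon\in(0,\epsilon_0]$ be rational. The number $(4+\epsilon)/(1-z\epsilon)$ is a rational in $(4,5]$, so by \cite{panzhu} it is the circular flow number of some $2$-edge-connected graph $H$. Label every edge of $H$ by $V$. By (\ref{V}), scaling, and Lemma~\ref{expand}, for $\epsilon'\in(0,\epsilon_0]$ the graph $H^*$ has a $(4+\epsilon')$-flow if and only if $(4+\epsilon')/(1-z\epsilon')\ge\phi(H)$. This holds exactly when $\epsilon'\ge\epsilon$.
\end{proof}

\section{The proof}

We first put the halting problem into a convenient form. A \emph{program} is a list of vectors $v,a_1,\dots,a_d\in\Z^d$, where $d\ge2$. A \emph{run} starts with $x=v$ and performs some number of \emph{rounds}. A round consists of steps $1,\dots,d$ in this order. Step $i$ adds $a_i$ to $x$ if $x_i>0$, does nothing if $x_i<0$, and may do either if $x_i=0$. The run is \emph{successful} if it ends with $x=0$. A successful run can be prolonged by any number of rounds.

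\begin{claim}\label{program}
From a two-counter machine $\mathcal M$ one can compute a program that has a successful run if and only if $\mathcal M$ halts.
\end{claim}
\begin{proof}
The machine starts with empty counters. Each state other than the halting state either increments a counter, or tests a counter and decrements it if it is positive. We may assume that every instruction changes the state, that the initial state is not the halting state, and that the counters are emptied before halting.

An incrementing state gives one \emph{move}. A testing state gives a \emph{zero move} and a \emph{decrement move}. The halting state gives a \emph{final move}. Number the moves $1,\dots,d$ so that each decrement move comes immediately after its zero move. For a configuration $c$, let $\gamma_i(c)$ be $1$ if the state of $c$ is the state of move $i$, and $-1$ otherwise. If $i$ is a zero move, subtract from this twice the value of the tested counter. Performing a move $i$ other than the final one changes $\gamma=(\gamma_1,\dots,\gamma_d)$ by a constant vector, which we take as $a_i$. For the final move let $a_i$ be $-\gamma$ of the halting configuration. Let $v$ be $\gamma$ of the initial configuration.

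All entries of $\gamma$ are odd, so the run has no choices until the final move is made. Until then $x=\gamma(c)$ for the current configuration $c$ of $\mathcal M$. Indeed, an increment or a zero move is made exactly when it is legal. A decrement move is made only when the zero move just before it was not, and so the counter is positive. Each round makes at least one move. If $\mathcal M$ halts, the final move gives $x=0$. Otherwise all entries of $x$ remain odd.
\end{proof}

For the rest of the paper fix this program. Choose an integer $K\ge1$ that is at least three times the absolute value of every entry of $v,a_1,\dots,a_d$. Put $D=6K+12$, choose an integer $C>\max\{2D,1/\epsilon_0\}$, and put
\[
\kappa=12\omega+C,\qquad m=d(n+1),\qquad \alpha=z\kappa d=d(12z+3+zC).
\]

We build a network $H_n$ out of $m$ columns. Its vertices lie on horizontal \emph{lines} $0,1,\dots,2d+1$, numbered from the top. The links between lines $\ell$ and $\ell+1$ form \emph{layer} $\ell$. The idea is to force a flow from the top line to the bottom line that nearly saturates every layer. The horizontal flow on line $2i$ is then determined, up to a small error, by the capacities of the two adjacent layers, and it will store $x_i$.

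\medskip

A \emph{column of kind $(i,u)$}, where $1\le i\le d$ and $u\in\Z^d$, consists of the following parts.
\begin{itemize}
\item There is a vertex $w_\ell$ on each line $\ell$, and one more vertex $w^-$ on line $2i$. The vertices $w^-$ and $w_{2i}$ are joined by a link $V$, the \emph{test link}.
\item The vertices $w_0$ and $w_1$ are joined by $C-2$ links $Z$. For $1\le\ell\le 2d$, the vertices $w_\ell$ and $w_{\ell+1}$ are joined by $C-K$ links $Z$.
\item Two further vertices $p$ and $p'$ on line $0$ are joined by three internally disjoint paths, the \emph{strands}. Each strand descends from $p$ to line $2d+1$ and ascends to $p'$, using one link in each layer on each way. Its intermediate vertices are new, with one exception: the descending part of strand $1$ arrives on line $2i$ at $w^-$, follows the test link, and leaves from $w_{2i}$.
\item The vertices $p$, $p'$ and the new vertices of the strands are the \emph{strand vertices}. Each strand vertex on line $\ell$ is joined to $w_\ell$ by $D$ links $Z$.
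\item The links of the strands in the layers are $R_0$, with the following exceptions. In layer $0$, both links of strand $3$ are $R_1$. For $1\le h\le d$, the descending link of strand $2$ is $R_{K+3u_h}$ in layer $2h-1$ and $R_{K-3u_h}$ in layer $2h$, and its ascending link is $R_K$ in both of these layers.
\end{itemize}

The first column of $H_n$ has kind $(1,v)$. It is followed by $n$ repetitions of the kinds $(1,a_1),\dots,(d,a_d)$, and then by $d-1$ columns of kind $(1,0)$. On each line $\ell$, join the vertex $w_\ell$ of each column but the last by a free link to the next column. This link ends at $w^-$ if the next column has $w^-$ on that line, and at $w_\ell$ otherwise.

Finally we modify the first column. In layer $0$, the descending link of strand $2$ becomes $R_1$, and one of the links $Z$ is removed. We also join $w_{2d+1}$ to $w_0$ by a link $V$, the \emph{closing link}, which belongs to no layer.

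The network $H_n$ is $2$-edge-connected and its links are robust. By Lemma~\ref{expand}, the graph $G_n=H_n^*$ is cubic and cyclically $6$-edge-connected. The graphs $G_n$ form a recursive family: the first column gives one cap, each repetition gives a block, and the last $d-1$ columns give the other cap.

\medskip

We consider only values of $r$ with $\eta\le1/(\kappa m)$. Then $\epsilon\le\epsilon_0$ and $2D\eta<1$, and Lemma~\ref{rigid} applies to every link $R_k$ of the network. The deviation of such a link is at most $2K+4=D/3$ in absolute value. By a \emph{flow} we mean a flow on $H_n$ in which every link $N$ has its value in $T(N)$.

\begin{claim}\label{types}
In any flow, all links $R_k$ of a strand, directed from $p$ to $p'$, have the same type. In each column one strand has type $2$, and the other two both have type $1$ or both have type $3$.
\end{claim}
\begin{proof}
At a strand vertex the deviations of the incident links add up to at most $2D$ in absolute value. Since $2D\eta<1<r/4$, the types obey Kirchhoff's law in $\Z_4$ at this vertex. Summing over all strand vertices of the column shows that the two links of strand $1$ next to the test link also have the same type. So each strand has a well-defined nonzero type, and the three types sum to zero in $\Z_4$.
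\end{proof}

Direct all links in the layers downwards. The \emph{load} of a column in a layer is the sum of the deviations of its links in that layer. A strand of type $j$ has one link of type $j$ and one of type $4-j$ there, so the total downward flow of the column in the layer is $\eta$ times the load. The \emph{capacity} of a column in a layer is the largest load that the sets $T(\cdot)$ permit for the given types. We say that a column is \emph{regular} if strand $3$ has type $2$. A regular column \emph{fires} if strands $1$ and $2$ have type $1$.

\begin{claim}\label{capacity}
Consider a column of kind $(i,u)$.
\begin{itemize}
\item[(a)] Its capacity in layer $0$ is $\kappa$ if it is regular, and at most $\kappa-1$ otherwise. The exception is the first column, which has capacity $\kappa-1$ if it is regular and does not fire.
\item[(b)] If it fires, then its capacities in layers $2h-1$ and $2h$ are $\kappa+3u_h$ and $\kappa-3u_h$. If it is regular and does not fire, then both are $\kappa$.
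\item[(c)] Each of its loads is at most $\kappa+2K$ in absolute value.
\end{itemize}
\end{claim}
\begin{proof}
By Lemma~\ref{rigid}, a strand whose descending link is $R_k$ and whose ascending link is $R_{k'}$ contributes $4\omega+k$, $4\omega+k+k'$, or $4\omega+k'$ to the capacity, according as its type is $1$, $2$, or $3$. Each link $Z$ contributes $1$. Adding these gives (a), (b), and the upper bound in (c). The lower bound follows by negating the flow.
\end{proof}

Suppose that all columns are regular. For a column $c$ of kind $(i,u)$, let $x(c)$ be the sum of the vectors of the firing columns before $c$. Let $X(c)$ be the sum, over all columns before $c$, of the load in layer $2i-1$ minus the load in layer $2i$. By Kirchhoff's law the flow that enters $c$ along line $2i$ is $\eta X(c)$. So if the descending link of strand $1$ that ends at $w^-$ has value $\val jg$, then
\begin{equation}\label{test}
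\text{the test link of $c$, directed from $w^-$, has value }\val{j}{X(c)+g}.
\end{equation}
In what follows we always have $|X(c)-6x(c)_i|<1$. Since $|6x(c)_i|\le2Km$, this gives $\eta|X(c)+g|\le(2K+5)/\kappa<1$. By (\ref{V}), the value in (\ref{test}) then lies in $T(V)$ if and only if
\begin{equation}\label{sign}
X(c)+g\ge-\omega\quad\text{when $c$ fires},\qquad
X(c)+g\le\omega\quad\text{when $c$ does not fire}.
\end{equation}

\begin{claim}\label{lower}
If a flow exists and $\eta<1/(\kappa m)$, then $\eta\ge1/(\kappa m+1)$, and the program has a successful run with $n$ rounds.
\end{claim}
\begin{proof}
Let $F_\ell$ be the total load in layer $\ell$. This layer and the closing link form a cut, so $\eta F_\ell$ is congruent modulo $r$ to the value of the closing link, directed upwards. By Claim~\ref{capacity}(c) we have $|\eta F_\ell|<2$. Hence all the $F_\ell$ equal one number $F$, and $|\eta F|\ge1-\eta$ by (\ref{V}). After negating the flow if necessary,
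\[
F\ge1/\eta-1>\kappa m-1 .
\]
By Claim~\ref{capacity}(a) we have $F\le\kappa m$, which gives the first statement. It also follows that every column is regular and that the first column fires.

Let $x$ be the sum of the vectors of all firing columns. By Claim~\ref{capacity}(b), the total capacities of layers $2h-1$ and $2h$ are $\kappa m+3x_h$ and $\kappa m-3x_h$. Both exceed $\kappa m-1$, so $x=0$. Every layer therefore has total capacity $\kappa m$, and its total load falls short of this by less than $1$.

Let $c$ be a column of kind $(i,u)$. If all loads were equal to the capacities, then $X(c)$ would be $6x(c)_i$. Each of the two layers involved is short by less than $1$ in total, so $|X(c)-6x(c)_i|<1$ and (\ref{sign}) applies. The deviation $g$ belongs to a link $R_0$, so $|g|\le3\omega$. If $c$ fires, then $X(c)\ge-4\omega\ge-5$, and so $x(c)_i\ge0$. If $c$ does not fire, then $X(c)\le5$, and so $x(c)_i\le0$.

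Thus the first column sets the vector to $v$, the next $dn$ columns perform $n$ rounds of a run, and the remaining columns change nothing. The run ends with $x=0$.
\end{proof}

\begin{claim}\label{upper}
A flow exists for $\eta=1/(\kappa m)$. If the program has a successful run with $n$ rounds, then a flow exists for $\eta=1/(\kappa m+1)$.
\end{claim}
\begin{proof}
Make all columns regular. In the first case let no column fire. In the second case let the first column fire, together with the columns that correspond to the steps of the run in which a vector is added. Give every link in every layer the largest downward deviation that its type permits. In the first case, then lower the deviation of one link $Z$ of the first column from $1$ to $0$ in each of the layers $1,\dots,2d$.

By Claim~\ref{capacity}, every layer has the same total load $F$, which is $\kappa m-1$ in the first case and $\kappa m$ in the second. In both cases $\eta F=1-\eta$, so the closing link can carry this amount upwards. The imbalance at a strand vertex is at most $D\eta$, and we remove it using the $D$ links $Z$ at that vertex. The total inflow to each line is zero. So there is a unique way to complete the flow along the lines, using the free links and the test links.

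Only the test links remain to be checked. For a column $c$ of kind $(i,u)$ we have $X(c)=6x(c)_i$. If $c$ fires, then $x(c)_i\ge0$ and $g=3\omega$. If it does not, then $x(c)_i\le0$ and $g=\omega$. In both cases (\ref{sign}) holds.
\end{proof}

Recall that $\epsilon=\eta/z$ and $z\kappa m=\alpha(n+1)$. Claims~\ref{lower} and~\ref{upper}, together with Lemma~\ref{expand}, give
\[
\phi(G_n)=
\begin{cases}
4+\dfrac1{\alpha(n+1)+z}&\text{if the program has a successful run with $n$ rounds,}\\[3mm]
4+\dfrac1{\alpha(n+1)}&\text{otherwise.}
\end{cases}
\]
In particular, every $G_n$ is a snark. By Claim~\ref{program}, the first case never occurs if $\mathcal M$ does not halt, and it occurs for all large $n$ if $\mathcal M$ halts. The halting problem for two-counter machines started with empty counters is undecidable \cite{minsky}. This proves Theorem~\ref{main}.

\end{document}
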